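\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}      \newtheorem{thm}{Theorem}[section]
                          \newtheorem{lem}[thm]{Lemma}
                          \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}     \newtheorem*{rem}{Remark}
                          \newtheorem*{rems}{Remarks}
\theoremstyle{definition} \newtheorem{example}{Example}
                          \newtheorem{fact}{Fact}

\numberwithin{equation}{section}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\br[1]{\langle #1\rangle}

\title{On one-dependent processes on Dynkin diagrams\\ (and other graphs)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin, Diaconis and Fulman proved that one-dependent point processes on the
integers are determinantal. We replace their hypothesis by a weaker one, which
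also covers renewal processes and has a converse. We then replace the integers
by a connected graph. Their theorem remains true only for paths and the
triangle. With Pfaffians in place of determinants it extends, with an explicit
kernel, to every subgraph of a graph $\Omega$ which contains all Dynkin
diagrams. This is best possible: apart from $\Z$, it extends to no other
connected graph with at least $32$ vertices. As an application, the descents
of a random element of any finite Coxeter group form a Pfaffian process, which
is determinantal exactly when the group has no factor of type $D$ or $E$.
\end{abstract}

\section{Introduction}\label{sec1}

Write the numbers $1,\dots,6$ in a random order, and give minus signs to a
random set of them of even size:
\[
\begin{array}{ccccccccccccc}
 &\bullet&2&\bullet&-5& &4&\bullet&-1& &3& &6\\
\text{\small position}&\scriptstyle0& &\scriptstyle1& &\scriptstyle2&
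 &\scriptstyle3& &\scriptstyle4& &\scriptstyle5&
\end{array}
\]
A dot between two entries means that the left one is larger. The dot in front
means that the first two entries have a negative sum. The row is an element of
the Coxeter group $D_6$, and the dots are its descents.

What is the chance of seeing dots at a given set of positions? If position $0$
is ignored, the dots are one-dependent: sets of positions which do not touch
behave independently. The main theorem of Borodin, Diaconis and Fulman
\cite[Theorem 7.1]{bdf} says that the correlations of any one-dependent
process on a segment of $\Z$ are the principal minors of a matrix. But
position $0$ interacts with position $2$ and not with position $1$, so the
line has grown a fork. We will see that no matrix has the required minors, and
that there is a simple Pfaffian formula all the same. This suggests two
questions. How much of one-dependence does the theorem need? On which graphs
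does it hold, with determinants or with Pfaffians?

Section \ref{sec2} collects elementary facts about descents in Coxeter groups.

Section \ref{sec3} recalls determinantal and Pfaffian processes and treats the
first question. It is enough that at each site \emph{some} linear combination
of ``occupied'' and ``empty'' decouples the past from the future. This
condition characterizes a natural class of kernels (Theorem \ref{split}).

Section \ref{sec4} treats the second question and contains the main results.
Theorem \ref{kernel} gives a Pfaffian kernel for every one-dependent process
on a graph $\Omega$ containing all Dynkin diagrams. Theorem \ref{class} lists
the graphs on which one-dependence forces a determinant, and those on which it
forces a Pfaffian. The first list is complete. The second is complete for
infinite graphs and for all but finitely many finite ones. The cases left open
are certain three-armed graphs with at most $31$ vertices.

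Section \ref{sec5} returns to descents. It gives, for every finite Coxeter
group, the analog of the formula for permutations asked for in
\cite[Section 5]{bdf}.

Section \ref{sec6} contains the proofs of the general theorems.

\section{Probability theory for descents}\label{sec2}

A point process on a finite or countable set is a family of $0/1$ random
variables $X_i$. For a finite set $S$ write $X_S=\prod_{i\in S}X_i$ and
$\rho(S)=E(X_S)$. A process on the vertices of a graph $\Gamma$ is
\emph{one-dependent} if $\rho(A\cup B)=\rho(A)\rho(B)$ whenever $A$ and $B$
are disjoint and no edge joins them. Equivalently, $(X_i)_{i\in A}$ and
$(X_i)_{i\in B}$ are independent for all such $A,B$.

Let $W$ be a finite Coxeter group with generators $s_i$ and length function
$\ell$. Its Coxeter graph joins $i$ and $j$ when $s_i$ and $s_j$ do not
commute. Fix $q>0$ and choose $w\in W$ with probability proportional to
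$q^{\ell(w)}$. This is the Mallows model, and $q=1$ gives the uniform
distribution. The \emph{descent process} has $X_i=1$ when
$\ell(ws_i)<\ell(w)$. See \cite{hum} for background and \cite{ks} for limit
theorems for the number of descents. Put $u=1/q$ and
$[k]=1+u+\dots+u^{k-1}$.

\begin{fact}\label{f1}
(Correlations) \quad Let $W_S$ be the subgroup generated by $\{s_i:i\in S\}$.
Then
\[
\rho(S)=1\Big/\sum_{v\in W_S}u^{\ell(v)}.
\]
Indeed, $w$ factors uniquely as $w'v$, with $w'$ a shortest coset
representative and $v\in W_S$, and the lengths add. All of $S$ consists of
descents exactly when $v$ is the longest element $v_0$ of $W_S$. Now use
$\ell(v_0v)=\ell(v_0)-\ell(v)$.
\end{fact}

\begin{fact}\label{f2}
(One-dependence) \quad The descent process is one-dependent on the Coxeter
graph. For if $A,B$ are disjoint and not joined by an edge, then
$W_{A\cup B}=W_A\times W_B$.
\end{fact}

\begin{fact}\label{f3}
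(Moments at a fork) \quad Let $c$ be the branch vertex of a diagram of type
$D_n$ ($n\ge4$) or $E_n$. Let $m_k$ be the expected product of $X_i-EX_i$ over
$c$ and $k$ of its three neighbors. The sums in Fact \ref{f1} for
$A_1,A_2,A_3,D_4$ are $[2]$, $[2][3]$, $[2][3][4]$ and $[2][4]^2[6]$.
Expanding the products gives
\[
m_1=\frac{-u^2}{[2]^2[3]},\qquad m_2=\frac{u^3(u-1)}{[2]^2[3][4]},\qquad
m_3=\frac{-u^4(1-3u+3u^2-3u^3+u^4)}{[2][4]^2[6]}.
\]
For $q=1$ these are $-\frac1{12}$, $0$ and $\frac1{192}$. For every $q$,
\begin{equation}\label{fork}
m_2^2-m_1m_3=\frac{u^8}{[2]^3[3][4]^2[6]}\neq0.
\end{equation}
\end{fact}

\section{Determinantal and Pfaffian point processes}\label{sec3}

A process is \emph{determinantal} if $\rho(S)=\det(K(x,y))_{x,y\in S}$ for
some matrix $K$. Now give each site $i$ two indices $e_i,f_i$. A process is
\emph{Pfaffian} if $\rho(S)=\Pf(K_S)$ for some skew-symmetric matrix $K$ on
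these indices, where $K_S$ is the submatrix on the indices of $S$. Throughout,
kernels may be complex, and no further symmetry is assumed. See \cite{bo2} for
a survey, \cite{br} for Pfaffian processes, and \cite{ls,av} for the relations
among principal minors.

It is convenient to let $e_i,f_i$ be anticommuting variables and to write a
skew-symmetric matrix as a quadratic expression in them. A term $c\,xy$ stands
for the pair of entries $K(x,y)=c$, $K(y,x)=-c$. Then $\Pf(K_S)$ is the
coefficient of $\prod_{i\in S}e_if_i$ in $\exp K$. Two consequences will be
used freely.
\begin{enumerate}
\item[(a)] A determinantal process is Pfaffian, with kernel
$\sum K(x,y)e_xf_y$.
\item[(b)] Adding $b\,e_if_i$ to a kernel replaces $X_i$ by $X_i+b$ in all the
moments $E(X_S)$. Multiplying a kernel by $a$ replaces every $X_i$ by $aX_i$.
So in either class we may work with centered or rescaled variables.
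\end{enumerate}

Two general families of processes on the integers are known to be
determinantal: one-dependent processes \cite{bdf}, and renewal processes or,
more generally, trajectories of increasing Markov chains (a case of Borodin's
theorem \cite{bo1}). Pitman and You \cite{py} compare the generating functions
of one-dependent and renewal processes. The following notion contains both
families.

A process on a segment of $\Z$ (finite or infinite) \emph{splits at $i$} if
there are complex numbers $a,b$, not both zero, and functions $g,h$ such that
\begin{equation}\label{splitdef}
a\,\rho(A\cup B)+b\,\rho(A\cup\{i\}\cup B)=g(A)\,h(B)
\end{equation}
for all finite sets $A$ to the left of $i$ and $B$ to the right of $i$. All of
$a,b,g,h$ may depend on $i$.

\begin{thm}\label{split}
A point process on a segment of $\Z$ splits at every site if and only if it is
determinantal with a kernel $K$ for which each block $(K(x,y))_{x>i,\ y\le i}$
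has rank at most one.
\end{thm}

\begin{example}
One-dependent processes split with $(a,b)=(1,0)$. In the kernel of \cite{bdf},
each of these blocks has a single nonzero entry. Trajectories of increasing
Markov chains split with $(a,b)=(0,1)$. One such is the connectivity set of a
permutation, which is not one-dependent and is treated separately in
\cite{bdf}. The theorem allows the two kinds of site to be mixed.
\end{example}

\begin{example}
Run a two-state Markov chain, not necessarily homogeneous, and emit a bit
$X_i$ whose law depends on the $i$th transition. Let $M_i(0)$ and $M_i(1)$ be
the $2\times2$ matrices of chances of making a given transition and emitting
$0$ or $1$. The left side of \eqref{splitdef} is a row vector depending on
$A$, times $aM_i(0)+(a+b)M_i(1)$, times a column vector depending on $B$. Some
$(a,b)\ne(0,0)$ makes this matrix singular. So every such hidden Markov
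process is determinantal.
\end{example}

\begin{rem}
Borodin and Rains \cite[Section 4]{br} showed that determinantal structure is
preserved by a linear change of coordinates at each site. For generic data on
a finite segment, the existence of a kernel in Theorem \ref{split} can be
deduced from this and \cite{bdf}. The proof below is direct and has no
exceptional cases.
\end{rem}

\section{One-dependent processes on graphs}\label{sec4}

One-dependent processes on graphs have been studied in connection with random
colorings; see \cite{hl}, and \cite{lt} for graphs with a branch point. We do
not know of earlier versions of \cite[Theorem 7.1]{bdf} for such graphs.

Let $\Omega$ be the ray $1,2,3,\dots$ with one more vertex $0$, joined to $2$
and $3$:
\[
\begin{array}{ccccccccccc}
 & & &0\\
 & & &/\ \ \backslash\\
1&\text{---}&2&\text{------}&3&\text{---}&4&\text{---}&5&\text{---}&\cdots
\end{array}
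\]
Keep the vertices $0,\dots,n-1$. Deleting the edge $\{0,3\}$ gives the diagram
$D_n$. Deleting $\{0,2\}$ instead gives $E_n$, for any $n\ge6$. A
one-dependent process on a subgraph of a graph $\Gamma$ becomes a
one-dependent process on $\Gamma$ if we put $X_i=0$ at the missing vertices.
So the next theorem applies to all subgraphs of $\Omega$.

Put $Y_i=X_i-EX_i$ for $i=0,1,2$. For a random variable $Z$ define
\begin{multline*}
v(Z)=E(Y_0Z)(f_0-e_1)+E(Y_2Z)f_2-E(Y_0Y_2Z)e_2\\
+E(Y_1Y_2Z)f_1+E(Y_0Y_1Y_2Z)e_1 .
\end{multline*}
Let $Z_{jj}=X_j$, and let $Z_{ij}=X_i(Z_{i+1,j}-EZ_{i+1,j})$ for $1\le i<j$.

\begin{thm}\label{kernel}
Every one-dependent point process on $\Omega$ is Pfaffian, with kernel
\begin{align*}
K={}&\sum_{i=0}^2E(X_i)e_if_i+f_0f_2+f_2e_1+f_1e_0+(e_0+e_2)\big(v(1)-e_3\big)\\
&+\sum_{j\ge3}\Big[f_je_{j+1}+v(Z_{3j}-EZ_{3j})f_j
 +\sum_{i=3}^jE(Z_{ij})e_if_j\Big].
\end{align*}
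\end{thm}

The entries of $K$ are polynomials in the correlations with integer
coefficients. Unwinding the recursion gives
\begin{equation}\label{unwind}
Z_{ij}=\sum_{r\ge1}\ \sum_{i=l_0<\dots<l_r=j+1}(-1)^{r-1}X_{[l_0,l_1)}\,
\rho([l_1,l_2))\cdots\rho([l_{r-1},l_r)).
\end{equation}
So on the sites $3,4,\dots$ we recover exactly the kernel of
\cite[Theorem 7.1]{bdf}.

The second main result says that one cannot go further. A \emph{spider} is a
tree made of three nonempty paths, its legs, attached to a central vertex. A
graph is \emph{three-armed} if it is a spider, or a triangle with a (possibly
empty) path attached by its end to each corner.

\begin{thm}\label{class}
Let $\Gamma$ be a finite or countable connected graph.
\begin{itemize}
\item[(a)] Every one-dependent point process on $\Gamma$ is determinantal if
and only if $\Gamma$ is a segment of $\Z$ or a triangle.
\item[(b)] Suppose $\Gamma$ has at least $32$ vertices. Every one-dependent
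point process on $\Gamma$ is Pfaffian if and only if $\Gamma$ is $\Z$ or a
subgraph of $\Omega$.
\item[(c)] The equivalence in (b) also holds if $\Gamma$ has at least five
vertices and is not three-armed. On at most four vertices, every point process
is Pfaffian.
\end{itemize}
\end{thm}

\begin{example}\label{five}
Choose signs $\eta_0,\dots,\eta_4$ with probability
\[
\frac1{32}\Big(1+\frac{\eta_0}4\,(\eta_1\eta_2\eta_3+\eta_1\eta_2\eta_4
+\eta_1\eta_3\eta_4+\eta_2\eta_3\eta_4)\Big),
\]
and let $X_i=(1+\eta_i)/2$. This process is one-dependent on the pentagon, and
also on the star with center $0$. It is not Pfaffian
(Section \ref{fivesec}).
\end{example}

\begin{rems}\
\begin{enumerate}
\item The finite trees in (b) are exactly the diagrams $A_n$, $D_n$ and $E_n$.
\item Thus one-dependent processes on $\Z^d$ ($d\ge2$) or on cycles of length
at least five, and $k$-dependent processes on $\Z$ ($k\ge2$), need not even be
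Pfaffian.
\item We have not decided the three-armed graphs with at most $31$ vertices
which are not subgraphs of $\Omega$. The smallest is a triangle with a pendant
edge at each corner.
\end{enumerate}
\end{rems}

\section{Descents in Coxeter groups}\label{sec5}

The descent process is shown in \cite{bdf} to be determinantal for uniform and
Mallows permutations, and for uniform elements of $B_n$. Here is the general
answer.

\begin{thm}\label{cox}
For every finite Coxeter group $W$ and every $q>0$, the descent process is
Pfaffian. It is determinantal if and only if $W$ has no irreducible factor of
type $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$.
\end{thm}

The obstruction is a relation among four minors.

\begin{lem}\label{claw}
Let $K$ be a matrix indexed by $\{c,1,2,3\}$, with zero diagonal and principal
minors $m(S)$. Suppose that $m(S)=0$ for all nonempty $S\subseteq\{1,2,3\}$.
Then, after relabeling $1,2,3$,
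\[
m(c,1,2)\,m(c,2,3)=m(c,2)\,m(c,1,2,3).
\]
\end{lem}

\begin{proof}
For $i,j\in\{1,2,3\}$ we have $K(i,j)K(j,i)=0$. So at most one of the two
directed triangles on $\{1,2,3\}$ has nonzero weight. Their weights add up to
$m(1,2,3)=0$, so neither does. There being no directed cycles, we may relabel
so that $K(i,j)=0$ for $i>j$. Then $m(c,2)=-K(c,2)K(2,c)$, and
$m(c,i,j)=K(c,i)K(i,j)K(j,c)$ for $i<j$, and
$m(c,1,2,3)=-K(c,1)K(1,2)K(2,3)K(3,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cox}]
By Fact \ref{f2}, the components of the Coxeter graph carry independent
one-dependent processes. Each component is a path or one of the listed
diagrams. Use Theorem \ref{split} on the paths and Theorem \ref{kernel} on the
other components, and take the direct sum of the kernels. If there were a
branch vertex and the process were determinantal, Lemma \ref{claw} applied to
the centered variables would give $m_2^2=m_1m_3$, contrary to \eqref{fork}.
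\end{proof}

\begin{example} \textbf{(The dots of the introduction)}\quad
Take $W=D_n$ and $q=1$. Define $k(r)$ and $d(r)$ by
\[
\sum_r k(r)z^r=\frac1{1-e^z},\qquad
\sum_r d(r)z^r=\frac14-\frac{\tanh(z/4)}z .
\]
The ingredients of Theorem \ref{kernel} are $E(X_i)=\frac12$,
$E(Z_{ij})=k(j-i)$, $v(1)=\frac1{12}(e_2-f_1)$ and
\[
v(Z_{3j}-EZ_{3j})=k(j-2)f_2+k(j-1)(f_1-e_2)+d(j-1)e_1 .
\]
Indeed, $r$ descents along a path have probability $1/(r+1)!$, with generating
function $(e^z-1)/z$. By \eqref{unwind} this gives the terms involving $k$.
The coefficient of $e_1$ is $E(Y_0Y_1Z_{2j})$. By Fact \ref{f1},
\[
E(Y_0Y_1X_2\cdots X_{r+1})=\frac1{2^{r+1}(r+2)!}-\frac1{(r+2)!}
+\frac1{4(r+1)!},
\]
with generating function $(e^z-1)/4z-(e^{z/2}-1)^2/z^2$. By \eqref{unwind} we
divide this by $(e^z-1)/z$, which gives the series for $d$.
\end{example}

\section{Proofs}\label{sec6}

Subsections \ref{splitsec} and \ref{kernelsec} construct kernels. Subsection
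\ref{nullsec} describes the Pfaffian kernels of independent variables. This is
the tool for the negative results, which are proved in Subsections
\ref{fivesec} and \ref{spidersec}. We write $t^S=\prod_{i\in S}t_i$.

\subsection{Processes which split are determinantal}\label{splitsec}

\begin{proof}[Proof of Theorem \ref{split}]
Suppose first that the segment is $\{1,\dots,N\}$ and that the process splits
at every site. Put
\[
Q_n[Z]=E\Big(Z\prod_{i=1}^n(1+t_iX_i)\Big),
\]
and let $\mathcal F_n$ be the space of all $Q_n[Z]$, with $Z$ a function of
$X_{n+1},\dots,X_N$. For an $n\times n$ matrix $K$ and a row vector $u$, let
$\mathcal L(K,u)$ be the linear space of all polynomials
\[
D(z,c)=\sum_{S}t^S\det\begin{pmatrix}K_S&z_S\\u_S&c\end{pmatrix},
\qquad z\in\C^n,\ c\in\C .
\]
We construct a kernel $K_n$ for $X_1,\dots,X_n$ and a vector $u_n$ with
$\mathcal F_n\subseteq\mathcal L(K_n,u_n)$. For $n=0$ both spaces consist of
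the constants.

Suppose $K=K_{n-1}$ and $u=u_{n-1}$ have been found, and let $D$ refer to
them. Each $F\in\mathcal F_n$ is $F_0+t_nF_1$ with
$F_0,F_1\in\mathcal F_{n-1}$. Take $a,b$ from \eqref{splitdef} at the site $n$
and put $\epsilon(F)=aF_0+bF_1$. Splitting says that $\epsilon(\mathcal F_n)$
has dimension at most one.

\emph{Case 1: $\epsilon(Q_n[1])\ne0$.} Choose $y,d$ with
$D(y,d)=Q_{n-1}[X_n]$, and put
\[
K_n=\begin{pmatrix}K&y\\u&d\end{pmatrix},\qquad u_n=(bu,\ bd+a).
\]
Then $K_n$ is a kernel for $X_1,\dots,X_n$, so
$Q_n[1]\in\mathcal L(K_n,u_n)$. Border $K_n$ by the row $u_n$ and the column
$(z,c,bc)$. When $n\in S$, subtract $b$ times row $n$ from the last row. This
shows that $(b-at_n)D(z,c)\in\mathcal L(K_n,u_n)$. Now every
$F\in\mathcal F_n$ is a multiple of $Q_n[1]$ plus an element killed by
$\epsilon$, and such an element lies in $(b-at_n)\mathcal F_{n-1}$.

\emph{Case 2: $\epsilon(Q_n[1])=0$.} Then $b\neq0$, and
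$Q_{n-1}[X_n]=d\,Q_{n-1}[1]$ with $d=-a/b$. Choose $y,\mu$ so that $D(y,\mu)$
spans $\epsilon(\mathcal F_n)$, and put
\[
K_n=\begin{pmatrix}K&y\\0&d\end{pmatrix},\qquad u_n=(u,\ \mu).
\]
Again $K_n$ is a kernel. Bordering by the column $(z,c',c)$ gives
$(1+dt_n)D(z,c)-c't_nD(y,\mu)$. Every $F\in\mathcal F_n$ has this form,
because $F=(1+dt_n)F_0+t_n\epsilon(F)/b$.

In both cases the first $n-1$ entries of row $n$, and those of $u_n$, form
multiples of $u_{n-1}$. Hence all rows of the block $(K_N(x,y))_{x>i,\,y\le i}$
are multiples of $u_i$.

On an infinite segment, the requirements on $K$ are polynomial equations in
countably many unknowns, and we have just solved every finite subsystem. So
the equations lie in a maximal ideal. Its residue field has countable
dimension over $\C$ and is therefore $\C$. This gives a solution.

Conversely, let $K$ satisfy the rank condition and fix $i$. Replace row $i$ by
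$b$ times itself plus $a$ times the $i$th unit vector. The minor of the new
matrix on $A\cup\{i\}\cup B$ is the left side of \eqref{splitdef}. We claim
that for some $(a,b)\neq(0,0)$ the new block with rows $x\ge i$ and columns
$y\le i$ has rank at most one. If $K(i,y)=0$ for all $y<i$, take
$(a,b)=(-K(i,i),1)$. Otherwise, restrict to the columns $y\le i$. By the rank
condition at $i-1$, the later rows lie in the span of row $i$ and the unit
vector. By the rank condition at $i$, they lie on one line. Choose $(a,b)$ to
put the new row on that line.

So the rows of this block are multiples of one vector $w$. Expand the minor
along the columns $A\cup\{i\}$. A nonzero term must use all rows of $A$ and
exactly one other row. The minor is therefore the determinant of the rows of
$A$ and $w$ on these columns, times a factor depending only on $B$.
\end{proof}

\subsection{The Pfaffian kernel}\label{kernelsec}

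For an element $\xi$ of the exterior algebra, let $\pi(\xi)$ be the polynomial
in which the coefficient of $t^S$ is the coefficient of
$\prod_{i\in S}e_if_i$ in $\xi$. The generating polynomial of a kernel on a
finite set is
\[
\Phi_K(t)=\sum_S\Pf(K_S)\,t^S=\pi(\exp K).
\]

\begin{proof}[Proof of Theorem \ref{kernel}]
Put $Y_i=X_i$ for $i\ge3$, and now let
$Q_n[Z]=E\big(Z\prod_{i=0}^n(1+t_iY_i)\big)$. Let $K_n$ be $K$ without its
first sum, restricted to the sites $0,\dots,n$. By (b) of Section \ref{sec3},
it suffices to prove $\pi(\exp K_n)=Q_n[1]$.

Put $\varphi_2=e_0+e_2$, and $\varphi_n=-f_n$ for $n\ge3$. For a function $Z$
of finitely many $X_j$ with $j>n$, define $y_n(Z)$ by
\[
y_2(Z)=v(Z-EZ),\qquad y_n(Z)=y_{n-1}(Z')+E(Z')e_n,\quad Z'=X_n(Z-EZ).
\]
With $L=f_0f_2+f_2e_1+f_1e_0$, the formula for $K$ says that
\[
K_2=L+\varphi_2v(1),\qquad
K_n=K_{n-1}+e_n\varphi_{n-1}+\big(y_{n-1}(X_n)+E(X_n)e_n\big)f_n .
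\]
We prove by induction on $n\ge2$ that
\begin{equation}\label{ind}
\pi(\exp K_n)=Q_n[1],\qquad
\pi\big(\varphi_n\,y_n(Z)\exp K_n\big)=Q_n[Z-EZ].
\end{equation}

We have $\exp L=(1+f_2(e_1-f_0))(1+f_1e_0)$, so $\pi(\exp L)=1$. Multiplying
out gives
\begin{equation}\label{table}
\begin{array}{c|ccccc}
y&f_0-e_1&f_2&-e_2&f_1&e_1\\\hline
\pi(\varphi_2\,y\exp L)&t_0&t_2&t_0t_2&t_1t_2&t_0t_1t_2
\end{array}
\end{equation}
If $Z$ depends only on sites $j\ge3$, then $E(Y_1Z)=E(Y_0Y_1Z)=0$ by
one-dependence. So the table gives $\pi(\varphi_2v(Z)\exp L)=Q_2[Z]-EZ$. Since
$\exp K_2=(1+\varphi_2v(1))\exp L$ and $\varphi_2^2=0$, this proves
\eqref{ind} for $n=2$.

Let $n\ge3$. Collecting the terms which contain $e_nf_n$,
\begin{align*}
\pi(\exp K_n)&=\pi(\exp K_{n-1})
+t_n\,\pi\big((EX_n+\varphi_{n-1}y_{n-1}(X_n))\exp K_{n-1}\big)\\
&=Q_{n-1}[1]+t_nQ_{n-1}[X_n]=Q_n[1].
\end{align*}
In the same way, for a scalar $c$ and a linear combination $z$ of the
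variables at sites before $n$,
\[
\pi\big(-f_n(z+ce_n)\exp K_n\big)
=t_n\,\pi\big((c+\varphi_{n-1}z)\exp K_{n-1}\big).
\]
For $z=y_{n-1}(Z')$ and $c=EZ'$, the right side is $t_nQ_{n-1}[Z']$. This
equals $Q_n[Z-EZ]$, because $Z$ is independent of $X_0,\dots,X_{n-1}$.
\end{proof}

Processes on a few sites are studied in \cite[Section 4]{br}. We include the
two statements needed here for completeness.

\begin{prop}\label{small}
Every point process on three sites is determinantal. Every point process on
four sites is Pfaffian.
\end{prop}

\begin{proof}
Center the variables. On three sites we need a matrix with zero diagonal, with
$K(i,j)K(j,i)=d_{ij}$ and $\det K=\kappa$ for given $d_{ij}$ and $\kappa$.
Take $K(1,2)=K(2,3)=1$, $K(2,1)=d_{12}$, $K(3,2)=d_{23}$, $K(3,1)=z$,
$K(1,3)=w$. The equations $zw=d_{13}$ and $z+d_{12}d_{23}w=\kappa$ are
solvable over $\C$ if no $d_{ij}$ vanishes. Otherwise relabel so that
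$d_{13}=0$, and take $w=0$, $z=\kappa$.

Divide four sites into two pairs. Restrict $K_2$ and \eqref{table} to the
sites $\{0,2\}$. This gives a kernel $K'$ for the first pair, and vectors
$\varphi'$ and $y'_S$ with $\pi(\varphi'y'_S\exp K')=t^S$ for its three
nonempty subsets $S$. Choose $K'',\varphi'',y''_T$ likewise for the second
pair, and put
\[
K=K'+K''+\delta^{-1}\varphi'\varphi''-\delta\sum_{S,T}n_{ST}\,y'_Sy''_T .
\]
A term of $\exp K$ which contributes to $\Phi_K$ has an even number of factors
linking the two pairs, and at most one of these is $\varphi'\varphi''$. Hence
\[
\Phi_K=\Phi_{K'}\Phi_{K''}
+\sum_{S,T}\big(n_{ST}+\delta^2r_{ST}(n,\delta)\big)t^St^T
\]
with polynomials $r_{ST}$. By the implicit function theorem, the nine
coefficients in the sum can be given any prescribed values once $\delta\ne0$
is small enough.
\end{proof}

\subsection{Kernels of independent variables}\label{nullsec}

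All sets of sites are now finite. Let $V_i=\C^2$ be the span of $e_i,f_i$, and
let $V_R=\bigoplus_{i\in R}V_i$. For $x\in V_R$ let $x_A$ be its restriction
to $A$, and let $K_{AB}$ be the block of $K$ with rows in $A$ and columns in
$B$. Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$T=\bigoplus t_iJ$. Then $\Phi_K^2=\det(I-TK)$. Define the skew-symmetric
matrix
\[
G=(I-TK)^{-1}T=T+TKT+TKTKT+\cdots,
\]
and let $G_D$ be the same matrix for $K_D$. If the sites are divided into two
sets $D$ and $R$, taking a Schur complement gives
\begin{equation}\label{schur}
\Phi_K(t)=\Phi_{K_D}(t_D)\,\Phi_{K'}(t_R),\qquad K'=K_R+K_{RD}G_DK_{DR}.
\end{equation}
If $\Phi_K(\tau)\neq0$, and $T_\tau$ is $T$ at $t=\tau$, factoring the
determinant gives
\begin{equation}\label{shift}
\Phi_K(\tau+t)=\Phi_K(\tau)\,\Phi_{K^\tau}(t),\qquad
K^\tau=K(I-T_\tau K)^{-1}.
\end{equation}
Both $K'$ and $K^\tau$ are skew-symmetric.

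Call a kernel $K$ on $R$ \emph{null} if $\Phi_K=1$. These are the kernels of
independent centered variables. Their $2\times2$ blocks $K_{ij}$ are singular,
and their restrictions are null. For a null kernel $\det(I-TK)=1$, so the
\emph{bracket}
\[
\br{x,y}=x^{\mathsf T}Gy,\qquad x,y\in V_R,
\]
is an alternating bilinear map into polynomials without constant term. We
write $\br{x,y}_A$ for the bracket of $x_A,y_A$ with respect to $K_A$. It is
obtained from $\br{x,y}$ by setting the other variables to $0$. If a site $v$
is added to a null kernel, and $x,y$ are the two columns of $K_{Rv}$, then
\eqref{schur} gives
\begin{equation}\label{add}
\Phi=1+t_v\big(K(e_v,f_v)-\br{x,y}\big).
\end{equation}

A \emph{thin cut} is a partition of $R$ into nonempty sets $A,B$ such that
$K_{AB}$ has rank at most one. Write $K_{AB}=-\alpha\gamma^{\mathsf T}$, with
$\alpha=\gamma=0$ if the block vanishes. For a null kernel, put
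$a(x)=\br{x,\alpha}_A$ and $b(x)=\br{x,\gamma}_B$. Then
\begin{equation}\label{cut}
\br{x,y}=\br{x,y}_A+\br{x,y}_B+a(x)b(y)-a(y)b(x).
\end{equation}
To see this, expand $G$ according to the number of crossings of the cut. A
term with two or more crossings contains the factor $\br{\alpha,\alpha}_A$ or
$\br{\gamma,\gamma}_B$, and so vanishes.

The next lemma is a linear analog of Kotzig's theorem that a graph with a
unique perfect matching has a bridge \cite{kot}; see also \cite{yeo}. A
related structure theory for skew-symmetric matrices is developed in
\cite{gim}. We give a direct proof.

\begin{lem}\label{thin}
Let $K$ be null on $R$.
\begin{itemize}
\item[(i)] If $|R|\ge2$, then $K$ has a thin cut.
\item[(ii)] Let $0\ne u\in V_R$ and $u^\perp=\{x:\br{u,x}=0\}$. There are a
nonempty set $A'\subseteq R$ and a vector $\alpha'\in V_{A'}$ such that all
columns of $K_{A',R\setminus A'}$, and all $x_{A'}$ with $x\in u^\perp$, are
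multiples of $\alpha'$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $|R|$. If $|R|=1$ then $u^\perp=\C u$, and (ii) holds. Let
$|R|\ge2$.

For (i), fix a site $v$ and let $w,w'$ be the columns of $K_{R\setminus v,v}$.
If both vanish, cut off $v$. Otherwise say $w\ne0$. By \eqref{add},
$\br{w,w'}_{R\setminus v}=0$. Apply (ii) to $w$ on $R\setminus v$. Since
$w,w'\in w^\perp$, the resulting set $A'$ is one side of a thin cut of $R$.

For (ii), take a thin cut $A,B$. By \eqref{cut}, every $x\in u^\perp$
satisfies
\begin{equation}\label{perp}
\br{u,x}_A=0,\qquad\br{u,x}_B=0,\qquad a(u)b(x)=a(x)b(u).
\end{equation}
Suppose first that $a(u)$ or $b(u)$ vanishes, say $a(u)=0$. Choose a side of
the cut and a nonzero vector $z$ on it as follows.
\begin{itemize}
\item If $u_A\neq0$, take $z=u_A$ on $A$.
\item If $u_A=0$ and $b(u)=0$, take $z=u_B$ on $B$.
\item If $u_A=0$ and $b(u)\neq0$, take $z=\alpha$ on $A$. Here $\gamma\ne0$,
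so $\alpha\ne0$, and \eqref{perp} gives $a(x)=0$ for all $x\in u^\perp$.
\end{itemize}
In each case $z^\perp$, computed on the chosen side, contains the vector
$\alpha$ or $\gamma$ of that side and the restriction of every $x\in u^\perp$.
So (ii) for $z$ on that side gives (ii) for $u$ on $R$.

Now suppose that $a(u)$ and $b(u)$ are both nonzero. They are polynomials in
disjoint sets of variables, so for $x\in u^\perp$ the ratio
$a(x)/a(u)=b(x)/b(u)$ is a constant. If $u^\perp=\C u$, take $A'=R$. Otherwise
there is a nonzero $z\in u^\perp$ with $a(z)=b(z)=0$; say $z_A\ne0$. On $A$,
both $u_A$ and $\alpha$ lie in $z_A^\perp$. So (ii) for $z_A$ gives a new thin
cut of $R$, with side $A'\subseteq A$, such that $u_{A'}$ and the columns of
$K_{A',R\setminus A'}$ are multiples of one vector. For this new cut $a(u)=0$,
and the previous paragraph applies.
\end{proof}

\subsection{An obstruction on five sites}\label{fivesec}

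\begin{lem}\label{cubic}
The polynomial $F=t_1t_2t_3+t_1t_2t_4+t_1t_3t_4+t_2t_3t_4$ is not a bracket
$\br{x,y}$ of any null kernel on $\{1,2,3,4\}$.
\end{lem}

\begin{proof}
Since $K_{34}$ is singular, the bracket on $C=\{3,4\}$ has the form
\[
\br{\cdot,\cdot}_C=t_3\,\omega_3+t_4\,\omega_4+t_3t_4\,\lambda\wedge\mu .
\]
Here $\omega_i$ is the determinant on $V_i$, and $\lambda,\mu$ are linear
forms on $V_3,V_4$. Suppose $F=\br{x,y}$ and take a thin cut. As $F$ is
symmetric, there are two cases.

\emph{The cut is $\{1,2\},C$.} We have $F=(t_1+t_2)t_3t_4+t_1t_2(t_3+t_4)$. By
\eqref{cut}, $\br{x,y}_C=0$, while $\br{x,\gamma}_C$ and $\br{y,\gamma}_C$
span the same space as $t_3t_4$ and $t_3+t_4$. So on the span of
$x_C,y_C,\gamma$ we have $\omega_3=\omega_4$, and this form and
$\lambda\wedge\mu$ are linearly independent. But
$\lambda\wedge\omega_3=0=\mu\wedge\omega_4$, which forces $\omega_3$ to be a
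multiple of $\lambda\wedge\mu$ there. This is a contradiction.

\emph{The cut is $\{1\},B$ with $B=\{2,3,4\}$.} Now $a$ is $t_1$ times a
linear form. After replacing $x,y$ by linear combinations with determinant
one, we may assume $a(x)=0$. Then \eqref{cut} gives a multiple $y'$ of
$\gamma$ with
\[
\br{x,y}_B=t_2t_3t_4,\qquad\br{x,y'}_B=t_2(t_3+t_4)+t_3t_4 .
\]
Next take a thin cut of $B$; we may assume it is $\{2\},C$. For some linear
form $\nu$ on $V_2$ and some $\gamma'\in V_C$,
\[
\br{x,z}_B=t_2\,\omega_2(x,z)+\br{x,z}_C
+t_2\big(\nu(x)\br{z,\gamma'}_C-\nu(z)\br{x,\gamma'}_C\big).
\]
If $\nu(x)=0$, both $t_3t_4$ and $t_3+t_4$ would be multiples of
$\br{x,\gamma'}_C$. So $\nu(x)\neq0$, and by subtracting multiples of $x$ we
may arrange $\nu(y)=\nu(y')=0$. With $x'=-\nu(x)\gamma'$ we get
\[
\br{x,y}_C=0,\qquad\br{x,y'}_C=\br{x',y}_C=t_3t_4,\qquad
\br{x',y'}_C=t_3+t_4 .
\]
The coefficients of $t_3$ show that $x'_3,y'_3$ is a basis of $V_3$, and that
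$x_3=py'_3$ and $y_3=qx'_3$ with $pq=0$. Likewise $x_4=p'y'_4$ and
$y_4=q'x'_4$ with $p'q'=0$. The coefficients of $t_3t_4$ now give
\begin{gather*}
(p-p')\lambda(y')\mu(y')=1,\qquad(q'-q)\lambda(x')\mu(x')=1,\\
\lambda(x')\mu(y')=\lambda(y')\mu(x'),\qquad
pq'\,\lambda(y')\mu(x')=p'q\,\lambda(x')\mu(y').
\end{gather*}
By the first line the four values of $\lambda$ and $\mu$ are nonzero, so the
second line gives $pq'=p'q$. The product of these two numbers is $0$, so both
vanish. Then $(p-p')(q'-q)=0$, contradicting the first line.
\end{proof}

The following lemma turns polynomials into processes.

\begin{lem}\label{build}
Let $H$ be a finite set of vertices of $\Gamma$, and let
$M=1+\sum m(S)t^S$, summed over nonempty $S\subseteq H$, have real
coefficients. Suppose that the sets with $m(S)\ne0$ are connected and pairwise
intersecting. If every one-dependent process on $\Gamma$ is Pfaffian, then
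$M=\Phi_K$ for some $K$. If every such process is determinantal, then the
$m(S)$ are the principal minors of a matrix.
\end{lem}

\begin{proof}
For small $\delta>0$, the weights $2^{-|H|}M(\delta\eta)$ define a probability
measure on $\eta\in\{\pm1\}^H$, with $E(\eta_S)=\delta^{|S|}m(S)$. If $A,B$
are nonempty, disjoint and not joined by an edge, then
$m(A\cup B)=0=m(A)m(B)$. So $X_i=(1+\eta_i)/2$, extended by zero outside $H$,
is one-dependent. Now use (b) of Section \ref{sec3}.
\end{proof}

Call a vertex of a connected graph \emph{removable} if the graph stays
connected without it.

\begin{proof}[Proof of Theorem \ref{class}(c)]
The positive statements follow from Theorems \ref{split} and \ref{kernel} and
Proposition \ref{small}. Suppose that $\Gamma$ has at least five vertices and
that every one-dependent process on it is Pfaffian. We show that $\Gamma$ is a
segment of $\Z$ or is three-armed.

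Suppose a finite connected subgraph $H$ has removable vertices $1,2,3,4$ and a
further vertex $c$. By Lemma \ref{build},
$1+\sum_{i=1}^4t^{H\setminus i}=\Phi_K$ for some $K$. Let $D$ be the set of
remaining vertices of $H$. Then $\Phi_{K_D}=1$, and \eqref{schur} with $t_D=1$
gives $1+t_cF=\Phi_{K'}$. By \eqref{add}, this contradicts Lemma \ref{cubic}.
(Up to scaling, $1+t_cF$ is the moment polynomial of Example \ref{five}.)

So $\Gamma$ contains none of the following: a tree with four leaves; a cycle
of length at least five; a four-cycle with a pendant edge; two triangles which
share one vertex or are joined by a path. Since $\Gamma$ is connected and has
at least five vertices, it has no four-cycle at all. Hence it has at most one
cycle, a triangle. If $\Gamma$ is a tree, it is a segment or a spider.
Otherwise a tree hangs from each corner of the triangle. If one of these were
not a path starting at its corner, a finite subtree of it would contain the
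corner and two other leaves. Together with the triangle, this would give four
removable vertices. So $\Gamma$ is three-armed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(a)]
Segments and the triangle are covered by Theorem \ref{split} and Proposition
\ref{small}. Any other connected graph contains a star with three leaves or is
a cycle of length at least four. So it has a finite connected subgraph $H$
with removable vertices $1,2,3$ and a further vertex $c$. If all one-dependent
processes were determinantal, Lemma \ref{build} would give
$1+\sum_{i=1}^3t^{H\setminus i}=\det(I+\operatorname{diag}(t)K)$. Set the
remaining variables to $1$ and take a Schur complement, as above. This gives a
representation of the same kind for $1+t_c(t_1t_2+t_1t_3+t_2t_3)$, and Lemma
\ref{claw} then says that $1=0$.
\end{proof}

\subsection{Long spiders}\label{spidersec}

It remains to treat three-armed graphs. The idea is to keep seven vertices,
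and to spend each of the others on forcing one monomial to be a bracket of a
common null kernel on these seven. Too many monomials are then incompatible
with a thin cut.

For a null kernel on $R$ and $\varphi\in V_R$, let
$U(\varphi)=\{\br{\varphi,x}:x\in V_R\}$. Since $\br{\varphi,\varphi}=0$,
\begin{equation}\label{dim}
\dim U(\varphi)\le2|R|-1 .
\end{equation}

\begin{lem}\label{rooted}
Let $K$ be null on $R$ and let $\varphi\in V_R$. Let $D,C,C'$ be disjoint
subsets of $R$, where $C$ and $C'$ are linearly ordered and have sizes $2,2$
or $1,3$. Then $U(\varphi)$ does not contain all the monomials
$t^{D\cup S\cup S'}$, where $S$ and $S'$ are initial segments of $C$ and $C'$,
not both empty.
\end{lem}

\begin{proof}
Suppose it does. We first reduce to $R=C\cup C'$. Set the variables outside
$D\cup C\cup C'$ to $0$, which restricts the kernel. Then set $t_D=1$. Adjoin
a site with columns $\varphi,x$, and apply \eqref{schur} and \eqref{add}. This
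shows that $\br{\varphi,x}$ becomes a constant plus a bracket
$\br{\varphi',x'}$ of a null kernel on $C\cup C'$, where the kernel and
$\varphi'$ do not depend on $x$. So we may assume $D=\emptyset$ and $|R|=4$.

For sizes $2,2$ there are eight monomials, contradicting \eqref{dim}. So let
$C=\{0\}$ and $C'=\{1<2<3\}$. By \eqref{dim}, $U(\varphi)$ is exactly the span
of
\[
t_0,\quad t_1,\quad t_0t_1,\quad t_1t_2,\quad t_0t_1t_2,\quad t_1t_2t_3,
\quad t_0t_1t_2t_3,
\]
and $\br{\varphi,x}=0$ only for $x\in\C\varphi$. The coefficient of $t^S$ in
$\br{\varphi,x}$ is the sum, over all orderings $i_1,\dots,i_k$ of $S$, of
\[
\varphi_{i_1}^{\mathsf T}JK_{i_1i_2}J\cdots JK_{i_{k-1}i_k}Jx_{i_k}.
\]
The linear terms show that $\varphi_2=\varphi_3=0$ and $\varphi_0\neq0$. Since
$t_0t_2$ and $t_0t_3$ never occur,
$\varphi_0^{\mathsf T}JK_{02}=\varphi_0^{\mathsf T}JK_{03}=0$. So the columns
of $K_{02}$ and $K_{03}$ are multiples of $\varphi_0$, and hence
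$K_{20}JK_{03}=0$.

As $K_{23}$ is singular, there is a nonzero $x\in V_3$ with $K_{23}Jx=0$. Only
$t_1t_2t_3$ and $t_0t_1t_2t_3$ can occur in $\br{\varphi,x}$. An ordering
which contributes to one of them ends at $3$, and has $2$ neither first nor
next to last. This leaves $0,2,1,3$ and $1,2,0,3$, and we have just seen that
both contribute zero. So $\br{\varphi,x}=0$, although $x\notin\C\varphi$.
\end{proof}

\begin{prop}\label{spider}
Let $(c_1,c_2,c_3)$ be $(2,2,3)$ or $(1,3,3)$. A spider with at least $32$
vertices, whose legs have at least $c_1,c_2,c_3$ vertices, carries a
one-dependent process which is not Pfaffian.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of triples $s=(s_1,s_2,s_3)$ with
$0\le s_i\le c_i$ for all $i$, and $s_i=c_i$ for at least one $i$. It has $24$
or $23$ elements. Shorten the legs so that leg $i$ has $l_i\ge c_i$ vertices
and $l_1+l_2+l_3=7+|\mathcal S|$. Distribute the triples among the legs,
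giving $l_i-c_i$ of them to leg $i$.

On leg $i$ designate a set $C_i$ of $c_i$ \emph{core} vertices, ordered from
the center outwards. Name each of the other vertices by one of the triples
given to that leg. Do this so that exactly $s_i$ core vertices lie between the
center and the vertex $s$. Let $C(s)$ be the union over $j=1,2,3$ of the first
$s_j$ elements of $C_j$. For $s$ on leg $i$, let $H_s$ consist of the center,
the vertices of leg $i$ before $s$, and, for $j\ne i$, the vertices of leg $j$
up to and including its $s_j$th core vertex. Both $H_s$ and $H_s\cup\{s\}$ are
connected and contain the center, and $H_s$ meets the core in $C(s)$.

Suppose that all one-dependent processes on the spider are Pfaffian. By Lemma
\ref{build}, there is a kernel with
\[
\Phi_K=1+\sum_{s\in\mathcal S}(t_s-1)\,t^{H_s}.
\]
Let $\tau$ be $0$ on the core and $1$ elsewhere, so that $\Phi_K(\tau)=1$. By
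\eqref{shift}, $K^\tau$ is null on the core, and its restriction to the core
together with $s$ has generating polynomial $1+t_st^{C(s)}$. By \eqref{add},
every $t^{C(s)}$ is therefore a bracket of one and the same null kernel on the
seven core vertices.

Take a thin cut $A,B$ of this kernel with $|A|\ge4$, and let
$a_i=|C_i\cap A|$. If $C(s)$ meets both sides, extracting the coefficient of
$t^{C(s)\cap B}$ in \eqref{cut} shows that $t^{C(s)\cap A}\in U(\alpha)$. Let
$\{i,j,k\}=\{1,2,3\}$. Taking $s_i=c_i$, we obtain:
\begin{quote}
If $C_i$ meets $B$, then $U(\alpha)$ contains $t^S$ for every nonempty set $S$
made of $C_i\cap A$ and initial segments of $C_j\cap A$ and $C_k\cap A$.
\end{quote}
If $a_j+a_k\ge4$ for some such $i$, this contradicts Lemma \ref{rooted},
because $a_j,a_k\le3$.

So $a_j+a_k\le3$ whenever $C_i$ meets $B$. Since $|A|\ge4$, it follows that
all three $a_i$ are positive. Since any two of the $c_i$ add up to at least
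$4$, it also follows that at least two of the sets, say $C_i$ and $C_j$, meet
$B$. Applying the displayed statement to both gives
\[
(a_i+a_j+1)(a_k+1)=2|A|+(a_i+a_j-1)(a_k-1)\ge2|A|
\]
distinct monomials in $U(\alpha)$. This contradicts \eqref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(b)]
The condition is sufficient by Theorems \ref{split} and \ref{kernel}. By part
(c), it remains to consider a three-armed graph $\Gamma$ with at least $32$
vertices which is not a subgraph of $\Omega$. Arms may be infinite.

If $\Gamma$ is a spider with legs of sizes $p\le q\le r$, then $p\ge2$ or
$q\ge3$, since otherwise it is of type $D$ or $E$. So Proposition \ref{spider}
applies. If $\Gamma$ is a triangle with attached paths of sizes $p\le q\le r$,
then $p\ge1$ or $q\ge2$. Delete the side of the triangle opposite the longest
path. This leaves a spider with legs of sizes $p+1,q+1,r$, and Proposition
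\ref{spider} applies again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{av} A. Al Ahmadieh and C. Vinzant, Determinantal representations and
the image of the principal minor map, arXiv:2205.05267.

\bibitem{bo1} A. Borodin, Loop-free Markov chains as determinantal point
processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44}
(2008), 19--28.

\bibitem{bo2} A. Borodin, Determinantal point processes, arXiv:0911.1153.

\bibitem{bdf} A. Borodin, P. Diaconis and J. Fulman, On adding a list of
numbers (and other one-dependent determinantal processes), \emph{Bull. Amer.
Math. Soc.} \textbf{47} (2010), 639--670. References are to the version of
April 2009, arXiv:0904.3740.

\bibitem{br} A. Borodin and E. M. Rains, Eynard--Mehta theorem, Schur process,
and their Pfaffian analogs, \emph{J. Stat. Phys.} \textbf{121} (2005),
291--317.

\bibitem{gim} J. F. Geelen, S. Iwata and K. Murota, The linear delta-matroid
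parity problem, \emph{J. Combin. Theory Ser. B} \textbf{88} (2003), 377--398.

\bibitem{hl} A. E. Holroyd and T. M. Liggett, Finitely dependent coloring,
\emph{Forum Math. Pi} \textbf{4} (2016), e9.

\bibitem{hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{ks} T. Kahle and C. Stump, Counting inversions and descents of random
elements in finite Coxeter groups, \emph{Math. Comp.} \textbf{89} (2020),
437--464.

\bibitem{kot} A. Kotzig, On the theory of finite graphs with a linear factor
II, \emph{Mat.-Fyz. \v{C}asopis} \textbf{9} (1959), 136--159.

\bibitem{lt} T. M. Liggett and W. Tang, One-dependent colorings of the star
graph, arXiv:1804.06877.

\bibitem{ls} S. Lin and B. Sturmfels, Polynomial relations among principal
minors of a $4\times4$-matrix, arXiv:0812.0601.

\bibitem{py} J. Pitman and Z. You, Stationary $1$-dependent counting
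processes: from runs to bivariate generating functions, arXiv:2105.08255.

\bibitem{yeo} A. Yeo, A note on alternating cycles in edge-coloured graphs,
\emph{J. Combin. Theory Ser. B} \textbf{69} (1997), 222--225.

\end{thebibliography}

\end{document}
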